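\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cv}{\mathrm{cv}}

\begin{document}

\title{\Large Exact and Adaptive Tests of Finite Moment Conditions\\ for the GMM and M Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standard inference with GMM and M estimators assumes that the score has a finite first or second moment. Sasaki and Wang (2020) test this assumption with a fixed number $k$ of extreme scores, and prove asymptotic size control for distributions in a domain of attraction with tail index at most $1-\varepsilon$. We prove that the underlying likelihood ratio is monotone in the star order. This identifies the least favorable distribution, removes $\varepsilon$, and gives an exactly optimal fixed-$k$ test. We then construct one test with four properties. Its rejection probability vanishes under every distribution with a finite moment. It has the nominal level in finite samples on a nonparametric class. It is consistent against every tail index above one. It attains the adaptive detection boundary $2\sqrt{2\log\log k/k}$, whose constant is sharp. Finally, no test that is valid on the whole null is consistent against the whole alternative.
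\smallskip\\
{\bf JEL-Code:} C12, C14
\end{abstract}

\section{Introduction}

The textbook argument for the consistency of a GMM or M estimator needs a finite first moment of the score, and the argument for its root-n asymptotic normality needs a finite second moment. Economic data can violate these requirements; see \citet{EJW} for evidence from gravity equations. A researcher would therefore like to test them.

\citet{SW}, henceforth SW, provide such a test. They self-normalize the $k$ largest values of the $r$-th power of the norm of the estimated score, and compare two weighted averages of the limiting likelihood. The weight on the null is found by numerical search. Their Theorem 1 gives asymptotic size control when $k$ is fixed, the distribution lies in a domain of attraction with tail index $\xi\in[0,1-\varepsilon]$, the estimator is consistent, and a gradient bound holds. The theorem does not cover the rest of the null hypothesis, finite samples, a data-driven $k$, or power.

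This article addresses these four points. The key step is to show that the likelihood ratio between two tail indices increases under every convex transformation of the data (Lemma \ref{lem:mono}). We obtain the following results.

First, for every $k$ and every weight on the alternative, the least favorable distribution is the point mass at $\xi=1$. No slackness or numerical search is needed, and the resulting test is exactly optimal (Theorem \ref{thm:fixed}). For the OLS and 2SLS, its limiting rejection probability is obtained even when the estimator is inconsistent. The null and the alternative can thus be interchanged, a problem that SW raise and leave open.

Second, we give a test that searches over $k$ and is valid on the entire null (Theorem \ref{thm:all}). In one of its versions, asymptotic validity requires nothing beyond random sampling. That version also has level $\alpha$ at every sample size if the tail quantile function is concave. The test is consistent against every $\xi>1$, with no second-order condition.

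Third, this test is optimal with a sharp constant. Suppose that the tail index exceeds one by $c\sqrt{\log\log k/k}$ in the top fraction $k/n$ of the population, where $k$ is unknown. Our test detects this if $c>2\sqrt2$, and no test based on the score norms does so uniformly if $c<2\sqrt2$ (Theorem \ref{thm:sharp}).

One would most like a test that is valid under every finite moment and consistent against every infinite moment. Theorem \ref{thm:limits} shows that none exists, even among regularly varying tails.

{\bf Relation to the Literature:}
The framework and the limiting likelihood come from SW, who build on \citet{MW} and \citet{EMW}. The closest recent work we know is \citet{JLWX}. They study a fixed-$k$ test of a thin tail, show that its size is not uniform over the unrestricted null, and recover uniformity under a second-order restriction. \citet{Trapani} tests the finiteness of moments through the divergence of sample moments. One component of our second test uses the same principle.

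Calibrating a monotone statistic at the boundary of a class defined by the convex transform order of \citet{vZ} is a known device; see \citet{LAO1}. Our null class is a tail version of the increasing odds rate class studied by \citet{LAO2}. \citet{AKP} use the stochastic monotonicity of the Greenwood statistic for inference on the generalized Pareto index. What is new here, to our knowledge, is that the \emph{optimal} invariant statistic is monotone.

We also borrow the mixture martingales of \citet{Robbins}, their use with invariant likelihood ratios from \citet{Lai}, and the treatment of nuisance parameters from \citet{BB}. \citet{CK} and \citet{BT} obtain iterated logarithm rates, up to constants, for adaptive estimation of the tail index. Our lower bound uses the truncated second moment method of adaptive testing, as in \citet{Spok}. Theorem \ref{thm:limits} belongs to the tradition of \citet{BS} and \citet{DP}.

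\section{Econometric Frameworks}\label{sec:frame}

\subsection{GMM and M Estimators}

The observations $D_1,\dots,D_n$ are i.i.d. Let $g_i(\theta)=g(\theta;D_i)$, $\theta\in\Theta$, be the moment function of a GMM estimator or the gradient of the criterion of an M estimator, and let $\theta_0\in\Theta$ be the (pseudo-) true value. Fix $r=1$ for consistency or $r=2$ for asymptotic normality, and write $A_i(\theta)=\|g_i(\theta)\|^r$ and $A_i=A_i(\theta_0)$. We test
\[
H_0:\E[A_i]<\infty\qquad\text{against}\qquad H_1:\E[A_i]=\infty .
\]
Order statistics are descending: $A_{(1)}(\theta)\ge\dots\ge A_{(n)}(\theta)$.

Let $F$ be the distribution of $A_i$, with tail quantile function $U(t)=\inf\{x:F(x)\ge1-1/t\}$ for $t>1$. We can and do write $A_i=U(T_i)$, where the $T_i$ are i.i.d.\ with $\Prob(T_i>t)=1/t$. For $p\in(0,1]$, define
\[
\mathcal L(p)=\{F:\ U\text{ is concave on }(1/p,\infty)\}.
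\]
For smooth $U$, concavity says that the local tail index $1+tU''(t)/U'(t)$ is at most one. The von Mises condition, in contrast, asks that this quantity converge to $\xi$. Every distribution satisfying the von Mises condition with $\xi<1$ thus belongs to some $\mathcal L(p)$, and so do many distributions outside all domains of attraction.

\subsection{Example: Linear IV}

For the OLS, 2SLS and linear GMM under the usual rank condition,
\begin{equation}\label{eq:iv}
g_i(\theta)=Z_i(Y_i-X_i^\intercal\theta),\qquad
\hat\theta-\theta_0=\hat B\,\frac1n\sum_{i=1}^n g_i(\theta_0),\qquad \hat B=O_p(1).
\end{equation}
In this example we assume that $\E[g_i(\theta_0)]=0$ whenever this mean exists. If it does not exist, $\hat\theta$ may diverge.

\section{The Test}\label{sec:test}

For $m\ge2$, $y\in[0,\infty)^m$ and $\xi>0$, let
\begin{equation}\label{eq:f}
f_\xi(y)=\xi^{-m}\int_0^\infty s^{m-1}\prod_{i=1}^m(1+sy_i)^{-1-1/\xi}\,ds,
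\qquad
L(y)=\frac{\int f_\xi(y)\,dW(\xi)}{f_1(y)} ,
\end{equation}
where $W$ is a probability measure on a bounded interval $(1,\bar\xi]$. We set $L(y)=0$ if $f_1(y)=\infty$, which happens exactly when at least half of the coordinates are zero. The function $L$ is symmetric and scale invariant. It is finite and continuous on $(0,\infty)^m$ by dominated convergence. For $k\ge3$, put
\[
L_k(\theta)=L\big(A_{(1)}(\theta)-A_{(k)}(\theta),\dots,A_{(k-1)}(\theta)-A_{(k)}(\theta)\big).
\]

To deal with the unknown $\theta_0$, choose a nonempty set $C_n\subset\Theta$, which may depend on the data. The plug-in choice of SW is $C_n=\{\hat\theta\}$. Other choices are a confidence set and $\Theta$ itself. Write\footnote{Infima and suprema over $C_n$ are assumed measurable.}
\[
\beta_n=\Prob(\theta_0\notin C_n),\qquad \Delta_n=\sup_{\theta\in C_n}\max_{i\le n}|A_i(\theta)-A_i| .
\]

{\bf The fixed-$k$ test.} Let $\cv_k$ be the $1-\alpha$ quantile of $L$ evaluated at $k-1$ independent draws from the density $(1+z)^{-2}$, $z>0$. Define
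\[
\varphi_k=\mathbf 1\Big[\inf_{\theta\in C_n}L_k(\theta)>\cv_k\Big].
\]

{\bf The adaptive test.} Choose an integer $3\le K<n$ and a constant $\kappa>0$. For this test we always use the weight
\begin{equation}\label{eq:W}
W\big((1,1+\delta]\big)=1/\log(e-\log\delta),\qquad 0<\delta\le1 .
\end{equation}
With $S(\theta)=n^{-1}\sum_{i\le K}A_{(i)}(\theta)$, define
\[
\psi=\mathbf 1\Big[\max_{3\le k\le K}L_k(\theta)>1/\alpha\ \text{ and }\ S(\theta)>\kappa\ \text{ for every }\theta\in C_n\Big].
\]
The first inequality says that the extremes have the shape of a tail with $\xi>1$. It provides the finite-sample level. The second says that they contribute noticeably to the sample moment. It provides validity for irregular tails, but has no level guarantee by itself: at any fixed $n$, it holds with probability near one for Pareto laws with $\xi<1$ and a large scale.

\section{Finite-Sample and Asymptotic Theory}\label{sec:theory}

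Each result below uses only the conditions that it names. We read $(x^\xi-1)/\xi$ as $\log x$ when $\xi=0$.

\begin{condition}\label{c1}
The data generating process may depend on $n$, and there are $\xi\in\mathbb R$, $a_n>0$ and $b_n$ such that
\begin{enumerate}[(i)]
\item $(U(nx)-b_n)/a_n\to(x^\xi-1)/\xi$ for every $x>0$;
\item $\Delta_n=o_p(a_n)$.
\end{enumerate}
\end{condition}

\begin{condition}\label{c2}
$\inf_{\theta\in C_n}n^{-1}\sum_{i=1}^n\|g_i(\theta)-g_i(\theta_0)\|^r=o_p(1)$.
\end{condition}

For a fixed $F$, Condition \ref{c1} (i) is the domain of attraction condition $F\in\mathcal D(G_\xi)$. If also $\xi>0$, then $U$ is regularly varying with index $\xi$ and $a_n\sim\xi U(n)=n^{\xi+o(1)}$ \citep[Ch.~1]{dHF}. Condition \ref{c1} (ii) is the one consequence of consistency and of the gradient bound that SW use in their proof.

Condition \ref{c2} is automatic if $C_n=\Theta$, or more generally if $\beta_n\to0$. For a fixed process and $C_n=\{\hat\theta\}$, it follows from dominated convergence if $\hat\theta$ is consistent, $g_i$ is a.s.\ continuous at $\theta_0$, and $\|g_i(\theta)\|^r$ has an integrable envelope near $\theta_0$.

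\medskip\noindent
{\bf Discussion of Condition \ref{c1} (ii) -- Case of GMM:}
Fix a process with $F\in\mathcal D(G_\xi)$ and $\xi>0$. Since $\max_i\|g_i(\theta_0)\|=O_p(a_n^{1/r})$, it suffices to show that
\[
d_n=\sup_{\theta\in C_n}\max_i\|g_i(\theta)-g_i(\theta_0)\|=o_p(a_n^{1/r}).
\]
If $\E\sup_{\theta\in\Theta}\|g_i(\theta)-g_i(\theta_0)\|^r<\infty$, then $d_n^r=o_p(n)$. The condition then holds for every $\xi>1$ and every $C_n$.

Next, consider (\ref{eq:iv}) with $C_n=\{\hat\theta\}$ and $\E\|Z_iX_i^\intercal\|^q<\infty$. Put $\gamma=\xi/r$. The score has all moments of order below $1/\gamma$, so the Marcinkiewicz--Zygmund law gives $\|\sum_ig_i(\theta_0)\|=O_p(n^{\max(\gamma,1/2)+\epsilon})$ for each $\epsilon>0$. Hence
\[
d_n\le\max_i\|Z_iX_i^\intercal\|\,\|\hat\theta-\theta_0\|=O_p\big(n^{1/q-1+\max(\gamma,1/2)+\epsilon}\big).
\]
For small $\epsilon$, the exponent is below $\gamma$ if $q=2$, or if $q>1$ and $\xi\ge1$. In particular, $\E\|Z_iX_i^\intercal\|^2<\infty$ implies Condition \ref{c1} (ii) for all $\xi>0$, whether or not $\hat\theta$ is consistent. $\square$
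\medskip

The following lemma is the basis of our analysis. Functions act on vectors coordinatewise.

\begin{lemma}\label{lem:mono}
\begin{enumerate}[(i)]
\item Let $y,y'\in(0,\infty)^m$ with $y_1\ge\dots\ge y_m$ and $y_1'/y_1\ge\dots\ge y_m'/y_m$. For $\xi'>\xi>0$,
\[
f_{\xi'}(y')/f_\xi(y')\ \ge\ f_{\xi'}(y)/f_\xi(y).
\]
The inequality is strict if the $y_i$ are distinct and $y'$ is not proportional to $y$.
\item Let $\chi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\chi(0)=0$. If $\chi$ is concave, then $L(\chi(y))\le L(y)$ for $y\in(0,\infty)^m$. If $\chi$ is convex and strictly increasing, then $L(\chi(y))\ge L(y)$ for $y\in[0,\infty)^m$.
\end{enumerate}
\end{lemma}

A proof is provided in Appendix \ref{a:mono}.

To describe the limit experiment, let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent standard exponential variables. For $\xi\in\mathbb R$, set
\[
V_i^\xi=(\Gamma_i^{-\xi}-1)/\xi,\qquad L_k^\xi=L(V_1^\xi-V_k^\xi,\dots,V_{k-1}^\xi-V_k^\xi),\qquad \pi_k(\xi)=\Prob(L_k^\xi>\cv_k).
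\]
The limit observation of SW is $\mathbf V_*=\big((V_i^\xi-V_k^\xi)/(V_1^\xi-V_k^\xi)\big)_{i\le k}$.

\begin{lemma}\label{lem:limit}
\begin{enumerate}[(i)]
\item $L_k^\xi$ has a continuous distribution, and is nondecreasing in $\xi$ on every sample path.
\item $L$ is the likelihood ratio for $\mathbf V_*$ between the $W$-mixture and $\xi=1$, and $(L_k^1)_{k\ge3}$ is a nonnegative martingale with mean one.
\item There is a vector $(\bar L_k)_{3\le k\le n}$, distributed as $(L_k^1)_{3\le k\le n}$, such that if $F\in\mathcal L(p)$, then $L_k(\theta_0)\le\bar L_k$ a.s.\ for every $k$ with $T_{(k)}>1/p$.
\end{enumerate}
\end{lemma}

A proof is provided in Appendix \ref{a:limit}. Our first theorem sharpens Theorem 1 of SW in their own setting.

\begin{theorem}\label{thm:fixed}
Fix $k\ge3$ and any probability measure $W$ on $(1,\bar\xi]$.
\begin{enumerate}[(i)]
\item $\pi_k$ is nondecreasing on $\mathbb R$ and $\pi_k(1)=\alpha$. No test based on $\mathbf V_*$ with level $\alpha$ on $\xi\in[0,1)$ has $W$-average power above $\int\pi_k\,dW$.
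\item For every $n\ge k$ and every $F\in\mathcal L(p)$,
\[
\E[\varphi_k]\le\alpha+\beta_n+\Prob(\Bin(n,p)<k).
\]
\item Under Condition \ref{c1}, $\E[\varphi_k]\to\pi_k(\xi)$. This limit is at most $\alpha$ for all $\xi\le1$.
\item If $W$ is instead supported on $[\underline\xi,1)$ with $\underline\xi>0$, then $\pi_k$ is nonincreasing and $\pi_k(1)=\alpha$. The test maximizes $W$-average power for the null $\xi\ge1$, and $\E[\varphi_k]\to\pi_k(\xi)$ under Condition \ref{c1}.
\end{enumerate}
\end{theorem}

A proof is provided in Appendix \ref{a:fixed}. The same argument with $f_{1-\varepsilon}$ in place of $f_1$ shows that the point mass at $1-\varepsilon$ is least favorable in the problem that SW solve numerically. Part (iv), together with the discussion of Condition \ref{c1} (ii), gives a test in which rejection is evidence \emph{for} a finite moment.

The next theorem removes the domain of attraction from the null and lets the data select $k$.

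\begin{theorem}\label{thm:all}
\begin{enumerate}[(i)]
\item For every $n$ and every $F$,
\[
\E[\psi]\le\beta_n+\frac1\kappa\int_0^{K/n}U(1/u)\,du .
\]
\item For every $n$ and every $F\in\mathcal L(p)$,
\[
\E[\psi]\le\alpha+\beta_n+\Prob(\Bin(n,p)<K).
\]
\item If $K/n\to0$, then $\E[\psi]\to0$ under every fixed process satisfying $H_0$ and Condition \ref{c2}.
\item If $K\to\infty$, then $\E[\psi]\to1$ under every fixed process satisfying Condition \ref{c1} with $\xi>1$.
\end{enumerate}
\end{theorem}

A proof is provided in Appendix \ref{a:all}.

With $C_n=\Theta$, we have $\beta_n=0$, and parts (i)--(iii) need no assumption on any estimator or on the smoothness of $g$. The integral in (i) is the contribution of the top fraction $K/n$ of the population to $\E[A_i]$. When $K/n\to0$, it vanishes uniformly over each uniformly integrable family. The binomial term in (ii) is zero if $p=1$, and is at most $e^{-K/4}$ if $np\ge2K$ by Chernoff's bound. Parts (iii) and (iv) cover the plug-in test. They hold together for any $K\to\infty$ with $K/n\to0$, so no bias condition restricts the growth of $K$.

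We now ask how small a violation can be detected. Fix $\sigma>0$. For $c>0$ and real $k\in[3,n]$, let $\delta_k=c\sqrt{\log\log k/k}$, and let $\mathcal H_n(k,c)$ be the set of $F$ such that
\[
x\mapsto U\big((n/k)\,x^{1/(1+\delta_k)}\big)\ \text{ is convex on }(1,\infty)\text{, with slope at least }\sigma n/k .
\]
The convexity says that the local tail index is at least $1+\delta_k$ in the top fraction $k/n$. The slope bound says that the scale of that part of the tail is at least of the order found in a fixed Pareto law with $\xi=1$. The rest of $F$ is unrestricted. All members of $\mathcal H_n(k,c)$ have an infinite mean.

\begin{theorem}\label{thm:sharp}
Let $K\to\infty$.
\begin{enumerate}[(i)]
\item Let $c>2\sqrt2$, $k_n\to\infty$ and $k_n\le K$. Then $\E[\psi]\to1$ along every sequence of processes with $F\in\mathcal H_n(k_n,c)$ and $\Delta_n=o_p(\delta_{k_n}n/k_n)$.
\item Let $c<2\sqrt2$. If tests $\phi_n(A_1,\dots,A_n)$ have level $\alpha+o(1)$ uniformly over the bounded distributions in $\mathcal L(1)$, then
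\[
\limsup_{n\to\infty}\ \inf_{\sqrt K\le k\le K}\ \inf_{F\in\mathcal H_n(k,c)}\E_F[\phi_n]\le\alpha .
\]
\end{enumerate}
\end{theorem}

A proof is provided in Appendix \ref{a:sharp}. The competitors in (ii) know $\theta_0$, use all $n$ values $A_i$, and need not be invariant. The test $\psi$ with $C_n=\{\theta_0\}$ is one of them, so the two parts match. The requirement on $\Delta_n$ is also feasible with unknown $\theta_0$. For instance, in (\ref{eq:iv}) with $r=1$, bounded $Z_iX_i^\intercal$ and bounded $C_n=\Theta$, we have $\Delta_n=O(1)$, and it holds whenever $k_n=O(n^{2/3})$.

\section{Limits of Testing}\label{sec:limits}

Uniform size control over all of $H_0$ is impossible for a test with nontrivial power, because every $F$ is a total variation limit of bounded distributions \citep[cf.][]{BS}. Pointwise validity has limits as well.

\begin{theorem}\label{thm:limits}
Let $\phi_n(A_1,\dots,A_n)$ be a sequence of tests.
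\begin{enumerate}[(i)]
\item Suppose that $\limsup_n\E_F[\phi_n]\le\alpha$ for every $F\in\mathcal D(G_\xi)$ with $0<\xi<1$. Then some $F\in\mathcal D(G_1)$ with an infinite mean has $\liminf_n\E_F[\phi_n]\le\alpha$.
\item Suppose that $\phi_n$ is a location and scale invariant function of the $K_n=o(n)$ largest observations. Let $P_\xi$ be the Pareto law with $U(t)=t^\xi$, $\xi>0$. Then some bounded $F$ has $\limsup_n\E_F[\phi_n]\ge\liminf_n\E_{P_\xi}[\phi_n]$.
\end{enumerate}
\end{theorem}

A proof is provided in Appendix \ref{a:limits}. By part (i), Theorem \ref{thm:all} (iv) cannot be extended to all alternatives with $\xi=1$. By part (ii), the test of SW is not valid on the whole null, and neither is any other invariant test on the extremes that has limiting power above $\alpha$ against a Pareto law. A non-invariant component such as $S(\theta)>\kappa$ is therefore necessary.

\section{Summary and Discussions}

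Monotonicity of the invariant likelihood ratio solves the fixed-$k$ problem exactly and carries its level over to finite samples. It also lets the likelihood ratios for all $k$ be bounded by a single martingale, which leads to a test that is valid on the whole null and attains the sharp detection boundary.

Some limitations remain. The finite-sample bounds need a set $C_n$ that covers $\theta_0$, so for the plug-in tests our guarantees are asymptotic. The constant $\kappa$ has the units of $A_i$. Every value is allowed by the theory, but the choice affects finite-sample power. The lower bound in Theorem \ref{thm:sharp} concerns tests based on the score norms, and does not exclude gains from further structure in a particular model. We report no simulations.

\appendix
\section*{Appendix}

Appendix \ref{a:proofs} contains the proofs, and Appendix \ref{a:comp} discusses computation.

\section{Proofs}\label{a:proofs}

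Throughout, $q_\xi(z)=\xi^{-1}(1+z)^{-1-1/\xi}$ for $z>0$, and $C$ denotes a constant that may change from line to line. We repeatedly use $|A_{(i)}(\theta)-A_{(i)}|\le\Delta_n$ for $\theta\in C_n$.

\subsection{Proof of Lemma \ref{lem:mono}}\label{a:mono}

(i) Each $f_\xi$ is homogeneous of degree $-m$, so the ratio is scale invariant. Up to scale, $y'$ is obtained from $y$ by multiplying the first $j$ coordinates by $e^{\tau_j}$, successively for $j=1,\dots,m-1$, where $\tau_j=\log(y_j'/y_j)-\log(y_{j+1}'/y_{j+1})\ge0$. These moves preserve the ordering. It therefore suffices to sign, at any ordered $y$, the derivative $\partial_j$ in $\tau$ at $\tau=0$ along $(e^\tau y_1,\dots,e^\tau y_j,y_{j+1},\dots,y_m)$.

Put $a=1/\xi$ and
\[
p_i(t)=\frac{e^ty_i}{1+e^ty_i},\qquad M(t)=\sum_{i=1}^m\log(1+e^ty_i),\qquad e_a(t)=e^{mt-(1+a)M(t)} .
\]
Then $f_\xi(y)=a^m\int e_a\,dt$ and $M'=\sum_ip_i$. Differentiation under the integral gives
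\[
\partial_j\log f_\xi=-(1+a)\frac{\int\sum_{i\le j}p_i\,e_a\,dt}{\int e_a\,dt}.
\]
Since $e_a$ vanishes at $\pm\infty$, integrating $e_a'$ yields $m\int e_a\,dt=(1+a)\int M'e_a\,dt$. This eliminates the factor $1+a$:
\begin{equation}\label{eq:key}
\partial_j\log f_\xi=-m\int\rho\,d\nu_a,\qquad \rho=\frac{\sum_{i\le j}p_i}{\sum_{i\le m}p_i},
\end{equation}
where $\nu_a$ is the probability measure with density proportional to $M'e_a$.

We claim that $\rho$ is nonincreasing. As $p_i'=p_i(1-p_i)$, the logarithmic derivative of $\sum_{i\le j}p_i$ is a weighted average of $1-p_i$ over $i\le j$, and so is at most $1-p_j$. Likewise, that of $\sum_{i>j}p_i$ is at least $1-p_{j+1}\ge1-p_j$. This proves the claim, and $\rho$ is strictly decreasing if $y_j>y_{j+1}$.

For $a'=1/\xi'<a$, the density $d\nu_{a'}/d\nu_a\propto e^{(a-a')M}$ is strictly increasing. Its covariance with $\rho$ under $\nu_a$ is thus nonpositive, that is, $\int\rho\,d\nu_{a'}\le\int\rho\,d\nu_a$. The inequality is strict if $y_j>y_{j+1}$. By (\ref{eq:key}), $\partial_j\log(f_{\xi'}/f_\xi)\ge0$, with the same strictness.

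(ii) Let $y$ be positive. The ratio $\chi(z)/z$ is nonincreasing for concave $\chi$ and nondecreasing for convex $\chi$. A concave $\chi$ is either positive on $(0,\infty)$ or identically zero, and in the latter case $L(\chi(y))=0$. In all other cases, apply (i) with $\xi=1$ and integrate over $\xi'$ against $W$.

Finally, let $\chi$ be convex and let $y$ have zero coordinates. If $f_1(y)=\infty$, there is nothing to prove. Otherwise $f_1(\chi(y))<\infty$ too, since $\chi(y)$ has the same zeros. Apply the inequality to $y+\epsilon$ and let $\epsilon\downarrow0$, using monotone convergence in the numerators and the denominators. $\square$

\subsection{Proof of Lemma \ref{lem:limit}}\label{a:limit}

We use two standard facts. The vector $(\Gamma_i/\Gamma_k)_{i<k}$ is an ordered uniform sample of size $k-1$, and
\begin{equation}\label{eq:renyi}
(T_{(i)})_{i\le n}\overset{d}{=}(\Gamma_{n+1}/\Gamma_i)_{i\le n}.
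\end{equation}

(i) For $\xi'>\xi$, $V_i^{\xi'}$ is an increasing convex function of $V_i^\xi$, with derivative $\Gamma_i^{\xi-\xi'}$. Hence $(V_i^{\xi'}-V_k^{\xi'})/(V_i^\xi-V_k^\xi)$ is nonincreasing in $i<k$, and Lemma \ref{lem:mono} (i) gives $L_k^{\xi'}\ge L_k^\xi$. On strictly ordered vectors, $L$ is a function of the coordinates $\log(y_j/y_{j+1})$, and is strictly increasing in each. Its level sets are Lebesgue null by Fubini's theorem. As $(V_1^\xi,\dots,V_k^\xi)$ has a density, $L_k^\xi$ has no atom.

(ii) For $\xi>0$, the vector $(V_i^\xi-V_k^\xi)_{i<k}$ is proportional to $((\Gamma_k/\Gamma_i)^\xi-1)_{i<k}$, which is an ordered sample of size $m=k-1$ from $q_\xi$. Dividing by its first coordinate and integrating that coordinate out shows that $\mathbf V_*$ has density $m!\,f_\xi(1,v_2,\dots,v_m)$ on $1>v_2>\dots>v_m>0$. This proves the first claim. The vector $\mathbf V_*$ for $k$ is a function of the one for $k+1$, so these vectors generate a filtration. The likelihood ratios of two laws along a filtration form a martingale under the law in the denominator. The mean is one because $f_1>0$.

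(iii) Let $\bar L_k=L\big((T_{(i)}-T_{(k)})_{i<k}\big)$. The joint law is as claimed by (\ref{eq:renyi}) and scale invariance. If $T_{(k)}>1/p$, then $\chi(z)=U(T_{(k)}+z)-U(T_{(k)})$ is concave, and $A_{(i)}-A_{(k)}=\chi(T_{(i)}-T_{(k)})$. Apply Lemma \ref{lem:mono} (ii). $\square$

\subsection{Proof of Theorem \ref{thm:fixed}}\label{a:fixed}

(i) By the preceding proof, $\cv_k$ is the $1-\alpha$ quantile of $L_k^1$. The claims about $\pi_k$ follow from Lemma \ref{lem:limit} (i). By Scheff\'e's lemma, the rejection probability of any test based on $\mathbf V_*$ is continuous at $\xi=1$. A test with level $\alpha$ on $[0,1)$ therefore has level $\alpha$ at $\xi=1$. Optimality follows from Lemma \ref{lem:limit} (ii) and the Neyman--Pearson lemma.

(ii) If $\theta_0\in C_n$ and $T_{(k)}>1/p$, then $\varphi_k=1$ implies $\bar L_k>\cv_k$, an event of probability $\alpha$. Moreover, $\Prob(T_{(k)}\le1/p)=\Prob(\Bin(n,p)<k)$.

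(iii) The convergence in Condition \ref{c1} (i) is locally uniform, since the functions are monotone and the limit is continuous. By (\ref{eq:renyi}), $(T_{(i)}/n)_{i\le k}$ converges in distribution to $(1/\Gamma_i)_{i\le k}$. Hence $((A_{(i)}-b_n)/a_n)_{i\le k}$ converges in distribution to $(V_i^\xi)_{i\le k}$, whose coordinates are distinct. Condition \ref{c1} (ii) and the continuity and scale invariance of $L$ give
\begin{equation}\label{eq:conv}
\inf_{\theta\in C_n}L_k(\theta)\overset{d}{\to}L_k^\xi .
\end{equation}
The limit has no atom, so $\E[\varphi_k]\to\pi_k(\xi)$.

(iv) For such $W$, Lemma \ref{lem:mono} (i) shows that $L$ is strictly decreasing in each $\log(y_j/y_{j+1})$. The proofs of Lemma \ref{lem:limit} (i)--(ii) and of parts (i) and (iii) apply with the direction of monotonicity reversed. $\square$

\subsection{An Auxiliary Lemma}

\begin{lemma}\label{lem:growth}
Let $W$ be given by (\ref{eq:W}). Consider a sequence along which $m\to\infty$, $\delta>0$, $m\delta^2/\log\log m\to c^2\in(8,\infty)$ and $\eta=o(\delta)$. Let $R_1,\dots,R_m$ be i.i.d.\ with density $q_{1+\delta}$. Then
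\[
\inf\Big\{L(y):y\in[0,\infty)^m,\ \max_i|y_i-R_i|\le\eta\Big\}\overset{p}{\to}\infty .
\]
\end{lemma}

\paragraph*{Proof}
For $\vartheta=(\zeta,t)$, let
\[
\lambda(\vartheta;z)=t-\log\zeta-(1+1/\zeta)\log(1+e^tz)
\]
be the log density of $e^{-t}$ times a draw from $q_\zeta$. With $\ell(\vartheta)=\sum_i\lambda(\vartheta;y_i)$, we have $f_\zeta(y)=\int e^{\ell(\zeta,t)}dt$, and $\ell$ is concave in $t$.

At $\vartheta=(1,0)$, the variable $v=1/(1+z)$ is uniform and the score is $(-1-\log v,\ 2v-1)$. The Fisher information is therefore
\[
I=\begin{pmatrix}1&-1/2\\-1/2&1/3\end{pmatrix}.
\]
Near $(1,0)$, the derivatives of $\lambda$ in $\vartheta$ of orders one to three are bounded by $C(1+\log(1+z))$ and are uniformly Lipschitz in $z\ge0$. Also, $\log(1+R_i)$ is exponential with mean $1+\delta$.

Let $\vartheta_1=(1+\delta,0)$ be the true parameter. All estimates below are uniform over the admissible $y$. We have $\nabla\ell(\vartheta_1)=O_p(\sqrt m)+O(m\eta)=o_p(m\delta)$, and $m^{-1}\nabla^2\ell=-I+o_p(1)$ uniformly within distance $4\delta$ of $\vartheta_1$. Thus, uniformly in $\|h\|\le4\delta$,
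\begin{equation}\label{eq:lan}
\ell(\vartheta_1+h)-\ell(\vartheta_1)=-\tfrac m2h^\intercal Ih+o_p(m\delta^2).
\end{equation}

For the denominator, take $h=(-\delta,t)$ with $t\in[-3\delta,0]$. Then $h^\intercal Ih=\delta^2/4+(t+3\delta/2)^2/3$. With probability tending to one, $\ell(1,\cdot)$ is lower at both endpoints than at the midpoint by at least $m\delta^2/4$. By concavity, it then decreases away from the interval at rate at least $m\delta/6$. Since $3\delta+12/(m\delta)\le4\delta$ eventually,
\[
f_1(y)\le4\delta\exp\{\ell(\vartheta_1)-m\delta^2/8+o_p(m\delta^2)\}.
\]

For the numerator, fix $\epsilon\in(0,1)$ and integrate only over $h\in[0,\epsilon\delta]^2$, where $h^\intercal Ih\le2\epsilon^2\delta^2$. With $w=W([1+\delta,1+\delta+\epsilon\delta])$, (\ref{eq:lan}) gives
\[
\int f_\zeta(y)\,dW(\zeta)\ge w\,\epsilon\delta\exp\{\ell(\vartheta_1)-\epsilon^2m\delta^2+o_p(m\delta^2)\}.
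\]
The density of $W$ at $1+x$ is $1/\{x(e-\log x)\log^2(e-\log x)\}$, so $\log w=-(1+o(1))\log\log m$. Consequently,
\[
\log L(y)\ge\big(c^2/8-c^2\epsilon^2-1+o_p(1)\big)\log\log m .
\]
The constant is positive for small $\epsilon$. $\square$

\subsection{Proof of Theorem \ref{thm:all}}\label{a:all}

(i) With $x=U(n/K)$, we have $nS(\theta_0)\le Kx+\sum_i(A_i-x)_+$. Hence
\begin{equation}\label{eq:ES}
\E[S(\theta_0)]\le\int_0^{K/n}U(1/u)\,du .
\end{equation}
If $\theta_0\in C_n$, rejection requires $S(\theta_0)>\kappa$. Apply Markov's inequality.

(ii) If $\theta_0\in C_n$ and $T_{(K)}>1/p$, rejection requires $\max_{k\le K}\bar L_k>1/\alpha$ by Lemma \ref{lem:limit} (iii). By Lemma \ref{lem:limit} (ii) and the maximal inequality for nonnegative martingales, this event has probability at most $\alpha$.

(iii) Under $H_0$, $\int_0^1U(1/u)\,du<\infty$, so (\ref{eq:ES}) gives $S(\theta_0)=o_p(1)$. Since $r\le2$,
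\[
S(\theta)\le2S(\theta_0)+\frac2n\sum_{i=1}^n\|g_i(\theta)-g_i(\theta_0)\|^r .
\]
Condition \ref{c2} yields $\inf_{\theta\in C_n}S(\theta)=o_p(1)$.

(iv) Here $a_n/n\to\infty$, and $A_{(1)}/a_n$ has the positive weak limit $\Gamma_1^{-\xi}/\xi$. Hence $\inf_{\theta\in C_n}S(\theta)\ge(A_{(1)}-\Delta_n)/n$ diverges in probability. By (\ref{eq:conv}), for each fixed $k$,
\[
\liminf_n\E[\psi]\ge\Prob(L_k^\xi>1/\alpha).
\]
Let $\delta=3\sqrt{\log\log k/k}$. For large $k$, $L_k^\xi\ge L_k^{1+\delta}$ by Lemma \ref{lem:limit} (i). By Lemma \ref{lem:growth} with $\eta=0$, $L_k^{1+\delta}$ diverges in probability as $k\to\infty$. The right-hand side therefore tends to one. $\square$

\subsection{Proof of Theorem \ref{thm:sharp}}\label{a:sharp}

\paragraph*{Proof of (i)}
Write $k=k_n$, $\delta=\delta_k$, $\xi=1+\delta$, $j=\lceil k-k^{2/3}\rceil$ and $m=j-1$. By Chebyshev's inequality, $T_{(j)}>n/k$ with probability tending to one, and we work on this event. By (\ref{eq:renyi}), the variables $R_i=(T_{(i)}/T_{(j)})^\xi-1$, $i\le m$, form an ordered sample from $q_\xi$.

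Let $\tilde U(x)=U((n/k)x^{1/\xi})$ and $x_0=(kT_{(j)}/n)^\xi>1$, and define
\[
\chi(z)=\tilde U(x_0(1+z))-\tilde U(x_0).
\]
This is a convex bijection of $[0,\infty)$ with slope at least $\sigma n/k$, and $A_{(i)}-A_{(j)}=\chi(R_i)$. For $\theta\in C_n$, put $y_i(\theta)=\chi^{-1}(A_{(i)}(\theta)-A_{(j)}(\theta))$. Then
\[
\sup_{\theta\in C_n}\max_{i\le m}|y_i(\theta)-R_i|\le\frac{2\Delta_nk}{\sigma n}=o_p(\delta).
\]
With probability tending to one, the left-hand side is at most some deterministic $\eta=o(\delta)$. By Lemma \ref{lem:mono} (ii), $L_j(\theta)\ge L(y(\theta))$. Since $m\delta^2/\log\log m\to c^2>8$, Lemma \ref{lem:growth} shows that $\inf_{\theta\in C_n}L_j(\theta)$ diverges in probability. Note that $3\le j\le K$ eventually.

Furthermore,
\[
S(\theta)\ge\frac1n\sum_{i\le m}\chi(y_i(\theta))\ge\frac\sigma k\sum_{i\le m}(R_i-\eta).
\]
This diverges in probability, because $m/k\to1$ and $q_\xi$ is stochastically larger than $q_1$, whose mean is infinite. $\square$

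\paragraph*{Proof of (ii)}
Let $F_0$ have $U(t)=2\sigma t$, and write $\E_0$ for expectations under it. It is the total variation limit, as $M\to\infty$, of the bounded members of $\mathcal L(1)$ with $U(t)=\min(2\sigma t,M)$. Hence $\E_0[\phi_n]\le\alpha+o(1)$.

\emph{Step 1: the alternatives.} For $p=k/n$ and $\delta=\delta_k$, let $F_k$ have $U(t)=2\sigma t$ for $t\le1/p$ and
\[
U(t)=\frac{2\sigma}p\Big[1+e^{-3\delta/2}\big((pt)^{1+\delta}-1\big)\Big]\qquad\text{for }t>1/p .
\]
Then $F_k\in\mathcal H_n(k,c)$ for large $k$. The variable $u=2\sigma/A_i$ is uniform under $F_0$. In terms of $u$, the density $dF_k/dF_0$ equals one for $u\ge p$ and $w_\delta(u/p)$ for $u<p$, where
\[
\log w_\delta(v)=\lambda\big((1+\delta,3\delta/2);1/v-1\big)-\lambda\big((1,0);1/v-1\big).
\]
The derivative bounds on $\lambda$ give $|\log w_\delta(v)|\le C\delta(1+\log(1/v))$. For small $\delta$, it follows that
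\begin{equation}\label{eq:w}
|w_\delta(v)-1|\le C\delta v^{-1/4},\qquad \int_0^1w_\delta\log^2w_\delta\,dv\le C\delta^2 .
\end{equation}
As $\delta\to0$, $(w_\delta-1)/\delta$ converges pointwise to $-1-\log v+\frac32(2v-1)$, whose square has integral $1/4$. Since $\int w_\delta\,dv=1$ and $0\le w\log w-w+1\le(w-1)^2$, dominated convergence gives
\begin{equation}\label{eq:kl}
\int_0^1w_\delta\log w_\delta\,dv=(1/8+o(1))\delta^2 .
\end{equation}

\emph{Step 2: many scales.} Let $B=\log K$, $J=\lfloor\log K/(2\log B)\rfloor$ and $k_j=KB^{-j}\in[\sqrt K,K]$ for $1\le j\le J$. Then $\log J\sim\log B\sim\log\log k_j$ uniformly in $j$. Let $\Lambda_j$ be the likelihood ratio of the sample under $F_{k_j}$ relative to $F_0$. By (\ref{eq:w}) and (\ref{eq:kl}), under $F_{k_j}$, $\log\Lambda_j$ has mean $(c^2/8+o(1))\log J$ and variance $O(\log J)$. Fix $\gamma\in(c^2/8,1)$. By Chebyshev's inequality, $\Lambda_j\le J^\gamma$ with $F_{k_j}$-probability tending to one, uniformly in $j$.

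For $j<l$, write $p_j=k_j/n$ and $p_l=k_l/n$. Independence and (\ref{eq:w}) give
\begin{align*}
\log\E_0[\Lambda_j\Lambda_l]
&\le Cn\delta_{k_j}\delta_{k_l}\int_0^{p_l}(u/p_j)^{-1/4}(u/p_l)^{-1/4}du\\
&\le C(k_l/k_j)^{1/4}\log B\ \le\ CB^{-1/4}\log B\to0 .
\end{align*}

\emph{Step 3: conclusion.} Let $\bar\Lambda=J^{-1}\sum_j\Lambda_j\mathbf 1[\Lambda_j\le J^\gamma]$. By Step 2, $\E_0[\bar\Lambda]\to1$ and $\E_0[\bar\Lambda^2]\le J^{\gamma-1}+1+o(1)$. Hence $\bar\Lambda\to1$ in mean square under $F_0$, and
\[
\min_j\E_{F_{k_j}}[\phi_n]\le\frac1J\sum_j\E_0[\phi_n\Lambda_j]\le\E_0[\phi_n\bar\Lambda]+1-\E_0[\bar\Lambda]\le\alpha+o(1).\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:limits}}\label{a:limits}

(i) We identify distributions with their functions $U$. Start from $U_1(t)=t^{1/2}$, $s_1=1$ and $n_0=0$. Suppose that $U_j$ is continuous, increasing, and proportional to $t^{j/(j+1)}$ beyond $s_j$. Its tail index is below one, so some $n_j>n_{j-1}$ has $\E_{U_j}[\phi_{n_j}]\le\alpha+1/j$. Put $t_j=\max(s_j,jn_j)$, and define a continuous $U_{j+1}$ as follows. It equals $U_j$ up to $t_j$. It is proportional to $t$ on $[t_j,s_{j+1}]$, where $s_{j+1}$ is chosen so that $\int_{t_j}^{s_{j+1}}U_{j+1}(t)t^{-2}dt=1$. It is proportional to $t^{(j+1)/(j+2)}$ beyond $s_{j+1}$.

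The pointwise limit $U$ satisfies $tU'(t)/U(t)\to1$ away from its kinks. It is thus regularly varying with index one, and its distribution is in $\mathcal D(G_1)$. Its mean $\int_1^\infty U(t)t^{-2}dt$ is infinite. Since $U=U_j$ up to $t_j$, the samples $(U(T_i))_{i\le n_j}$ and $(U_j(T_i))_{i\le n_j}$ differ with probability at most $n_j/t_j\le1/j$. Hence $\E_U[\phi_{n_j}]\le\alpha+2/j$.

(ii) Since $n/K_n\to\infty$, we can choose increasing $n_j$ so that the intervals $[n_j/(jK_{n_j}),\,jn_j]$ are disjoint, ordered, and contained in $(1,\infty)$. Let $U$ be continuous, start at zero, stay constant between these intervals, and rise by $2^{-j}$ on the $j$-th one as an affine function of $t^\xi$. Then $U\le1$.

At $n=n_j$, we have $\Prob(T_{(1)}>jn)\le1/j$. Chebyshev's inequality gives $\Prob(T_{(K_n)}\le n/(jK_n))\le j/(j-1)^2$ for $j\ge2$. With probability tending to one, the $K_n$ largest observations are therefore an increasing affine image of those of the Pareto sample $(T_i^\xi)_{i\le n}$. By invariance, $\E_F[\phi_{n_j}]-\E_{P_\xi}[\phi_{n_j}]\to0$. $\square$

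\section{Additional Computational Details}\label{a:comp}

Evaluating $L_k$ requires only the integrals in (\ref{eq:f}). The critical value $\cv_k$ is a quantile of one known distribution, and $\psi$ needs no simulation.

The minimization over $C_n$ can be avoided. Suppose that $|A_i(\theta)-A_i(\hat\theta)|\le\bar\Delta$ for all $i$ and all $\theta\in C_n$, where $\bar\Delta$ is observable. Let $\hat y_i=A_{(i)}(\hat\theta)-A_{(k)}(\hat\theta)$ for $i<k$. Since $f_\xi$ is nonincreasing in each coordinate,
\[
\inf_{\theta\in C_n}L_k(\theta)\ge\frac{\int f_\xi(\hat y+2\bar\Delta)\,dW(\xi)}{f_1\big((\hat y-2\bar\Delta)_+\big)},
\qquad
\inf_{\theta\in C_n}S(\theta)\ge S(\hat\theta)-\frac{K\bar\Delta}n ,
\]
where the ratio is read as zero if its denominator is infinite. Using these lower bounds, or restricting $k$ to a grid, can only remove rejections. The size bounds in Theorem \ref{thm:fixed} (ii) and Theorem \ref{thm:all} (i)--(iii) therefore continue to hold.

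\end{document}
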